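\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}

\title{Linearization of smooth Nijenhuis operators\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

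\begin{document}
\maketitle

\section{Introduction}

An operator field $R$ on a manifold is a \textbf{Nijenhuis operator} if its torsion
\[
\mathcal N_R(v,w)=R[Rv,w]+R[v,Rw]-R^2[v,w]-[Rv,Rw]
\]
is zero for all vector fields $v,w$. The programme of Nijenhuis geometry \cite{bkm} asks for normal forms of such operators near the points where their algebraic type changes. Its first tool is the Splitting Theorem \cite{bkm}. Divide the spectrum of $R$ at a point into two disjoint parts, each invariant under complex conjugation. Then in suitable local coordinates $R$ consists of two corresponding diagonal blocks, and each block is a Nijenhuis operator depending only on its own variables.

Nothing can be split off at a \textbf{point of scalar type}, where $R=\lambda_0\Id$. We take such a point as the origin of $\R^n$, subtract $\lambda_0\Id$, and denote by $R_1$ the linear part of $R$. The formula
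\[
\xi\star x=L_\xi x=R_1(x)\xi
\]
defines a \textbf{left-symmetric algebra} $\fa=(\R^n,\star)$. This means that $[L_\xi,L_\eta]=L_{[\xi,\eta]}$, where $[\xi,\eta]=\xi\star\eta-\eta\star\xi$. Conversely, every left-symmetric algebra gives a linear Nijenhuis operator $R_1$ \cite{wint,k1}. By analogy with Poisson geometry \cite{wein,conn}, $\fa$ is called \textbf{non-degenerate} if every Nijenhuis operator with linear part $R_1$ can be transformed into $R_1$ by a local change of coordinates. There are formal, analytic and smooth versions of this notion. The linearization problem is to describe the non-degenerate algebras.

In dimension two Konyaev solved this problem in the smooth category \cite{k1} and in the analytic one \cite{k1,k2}. In higher dimensions the known results concern formal and analytic operators. Bolsinov, Konyaev and Matveev proved that the \textbf{diagonal algebra}, with $R_1=\operatorname{diag}(x_1,\dots,x_n)$, is formally and analytically non-degenerate \cite[Theorem 5.1]{bkm}. Manenti and Scapucci \cite{ms} proved the same for all three-dimensional \textbf{differentially non-degenerate} algebras, those for which the coefficients of the characteristic polynomial of $R_1$ are functionally independent. They leave the smooth case open. We know of no algebra of dimension greater than two whose smooth non-degeneracy has been established.

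Our results need two definitions. An element $e\in\fa$ is \textbf{expanding} if all eigenvalues of $L_e$ have positive real parts. An algebra is \textbf{of Poincar\'e type} if it has an expanding element. Every algebra with a unit is of this type. Next, we say that $\fa$ satisfies \textbf{condition (S)} if it is a direct sum of ideals $\fa_k$ such that for no $x\in\fa_k$ does the operator $R_1(x)|_{\fa_k}$ have a multiple non-real eigenvalue. Real eigenvalues may collide arbitrarily. Condition (S) holds if all $R_1(x)$ have real spectrum, it holds whenever $n\le3$, and it passes to direct sums.

The main result is an analogue of Sternberg's theorem for Nijenhuis operators.

\begin{theor}\label{main}
Let $\fa$ be a real left-symmetric algebra of any dimension which is of Poincar\'e type and satisfies condition {\rm(S)}. Then $\fa$ is non-degenerate in the smooth category if and only if it is non-degenerate in the formal category, and if and only if it is non-degenerate in the analytic category.
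\end{theor}

Every smoothly non-degenerate algebra in the two-dimensional list of \cite{k1} satisfies both hypotheses. The next theorem provides examples in all dimensions and settles the smooth case for the algebras of \cite{bkm} and \cite{ms} mentioned above.

\begin{theor}\label{examples}
The algebras in Table 1 are non-degenerate in the smooth category.
\begin{center}
Table 1: Smoothly non-degenerate left-symmetric algebras\\[3pt]
\begin{tabular}{|l|c|}
\hline
Algebra & Dimension\\
\hline
The diagonal algebra & $n$\\
The commutative algebras $\R^p\oplus\C^q$ & $p+2q$\\
All differentially non-degenerate algebras of dimension three & $3$\\
Vinberg's algebra of real symmetric $m\times m$ matrices & $m(m+1)/2$\\
\hline
\end{tabular}
\end{center}
Moreover, in each of the three categories a commutative left-symmetric algebra with a unit is non-degenerate if and only if it is semisimple.
\end{theor}

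The first hypothesis of Theorem \ref{main} cannot be dropped. If $\alpha$ is a negative Brjuno number, the algebra $\mathfrak b_{1,\alpha}$ of \cite{k1} is analytically non-degenerate and smoothly degenerate. The second hypothesis cannot be dropped either, for a reason that does not occur in dimension two.

\begin{theor}\label{counter}
There is a ten-dimensional left-symmetric algebra with a unit which is non-degenerate in the formal and analytic categories and degenerate in the smooth category.
\end{theor}

The following statement is the part of Theorem \ref{main} that does not need condition (S). From now on we write $R-\lambda$ for $R-\lambda\Id$.

\begin{prop}\label{real}
For an algebra $\fa$ of Poincar\'e type the following conditions are equivalent:
\begin{enumerate}
\item $\fa$ is formally non-degenerate;
\item $\fa$ is analytically non-degenerate;
\item every analytic Nijenhuis operator with linear part $R_1$ is formally linearizable.
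\end{enumerate}
If they hold, then every smooth Nijenhuis operator $R$ with linear part $R_1$ satisfies, after a smooth coordinate change tangent to the identity,
\begin{equation}\label{factor}
R(x)-\lambda=(R_1(x)-\lambda)\,B(x,\lambda),
\end{equation}
where $B$ is a smooth matrix function near the origin of $\R^n\times\R$ and $B(0)=\Id$.
\end{prop}

Several ideas below come from elsewhere. The vector fields $(R-\lambda)v$ are the anchors of the Lie algebroids of Kosmann-Schwarzbach and Magri \cite{km}. Reducing a linearization problem to the construction of an Euler-like vector field is the method of \cite{blm}. Lemma \ref{normal} is a Poincar\'e--Dulac normal form with a parameter; see \cite{arn}, and \cite{dz} for its use in Poisson geometry. Artin's theorem was applied to the linearization problem in \cite{k2,ms}, and \cite{ms} shows that condition 1 implies condition 2 for differentially non-degenerate algebras. The perturbation in Theorem \ref{counter} is modelled on Nirenberg's vector field without solutions \cite{nir}.

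The linearization problem is not solved here in full. In particular, we do not know whether every smoothly non-degenerate algebra is of Poincar\'e type, as is the case in dimension two.

Section \ref{pencils} replaces a Nijenhuis operator by a module of vector fields depending on $\lambda$. Proposition \ref{real} is proved in Section \ref{secreal}. Section \ref{secmain} deals with non-real eigenvalues and proves Theorem \ref{main}. Sections \ref{secex} and \ref{seccounter} contain the proofs of Theorems \ref{examples} and \ref{counter}. The facts we need about ordinary differential equations are proved in Appendices A and B.

\section{Local geometry of the pencil $R-\lambda$}\label{pencils}

Unless a category is named, the arguments of Sections \ref{pencils} and \ref{secreal} apply in all three. Let $\cO$ be the ring of germs at the origin of functions of $(x,\lambda)\in\R^n\times\R$. The symbol $O(K)$ denotes terms of total order at least $K$ in $(x,\lambda)$. Vector fields have no $\partial_\lambda$-component unless one is displayed. We put
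\[
E=\sum x_i\partial_{x_i},\qquad \cE=E+\lambda\partial_\lambda .
\]

For any operator field $R$ and vector fields $v,w$ independent of $\lambda$, expansion of both sides gives
\begin{equation}\label{bracket}
[(R-\lambda)v,(R-\lambda)w]=(R-\lambda)\big([Rv,w]+[v,Rw]-(R+\lambda)[v,w]\big)-\mathcal N_R(v,w).
\end{equation}
If $R$ is Nijenhuis, then $\chi=\det(R-\lambda)$ satisfies, for every complex $\lambda$,
\begin{equation}\label{chi}
\dd\chi\circ(R-\lambda)=\chi\,\dd\tr R ,
\end{equation}
see \cite[Section 2]{bkm}. Hence a simple eigenvalue $\mu(x)$ of $R$ satisfies
\begin{equation}\label{eigen}
\dd\mu\circ R=\mu\,\dd\mu .
\end{equation}

By a \textbf{pencil} we mean a matrix $F=R_1(x)-\lambda+O(2)$ whose columns span an $\cO$-module $F\cO^n$ of vector fields that is closed under the commutator. By \eqref{bracket}, $R-\lambda$ is a pencil if $R$ is a Nijenhuis operator with linear part $R_1$. Two pencils are \textbf{equivalent} if $F'=\Phi_*(FU)$, where $\Phi(x,\lambda)=x+O(2)$ is a coordinate change depending on $\lambda$ and $U(x,\lambda)$ is a matrix with $U(0)=\Id$.

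\begin{lemma}\label{division}
Let $F$ be a pencil and $W\in\cO^n$.
\begin{enumerate}
\item If $FW=O(K+1)$, then $W=O(K)$. In the formal and analytic categories, if $FW$ does not depend on $\lambda$, then $W=0$.
\item Every $Y\in\cO^n$ can be written as $X(x)+FW$ with $X$ independent of $\lambda$.
\end{enumerate}
\end{lemma}
{\it Proof.} If $W_k$ is the lowest non-zero term of $W$, then the lowest term of $FW$ is $(R_1-\lambda)W_k$. It is non-zero and has positive degree in $\lambda$. This proves the first statement.

Since $F(0,\lambda)$ is $\lambda$ times an invertible matrix, the quotient of $\cO^n/F\cO^n$ by the ideal $(x_1,\dots,x_n)$ is spanned over $\R$ by the constant vectors. The preparation theorem for finitely generated modules (Weierstrass, and Malgrange in the smooth case \cite[Chapter IV]{gg}) says that these vectors then generate $\cO^n/F\cO^n$ over the functions of $x$. $\blacksquare$

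\begin{lemma}\label{realize}
Every analytic pencil is equivalent to $R-\lambda$ for some analytic Nijenhuis operator $R$ with linear part $R_1$.
\end{lemma}
{\it Proof.} Dividing the columns of $\lambda\Id$ by $F$, we get $R(x)-\lambda=FU$. The terms of order at most one show that $U(0)=\Id$ and $R=R_1+O(2)$. By \eqref{bracket}, $\mathcal N_R(v,w)$ belongs to $F\cO^n$. It does not depend on $\lambda$, so it vanishes. $\blacksquare$

\begin{lemma}\label{descent}
Let $R$ be a Nijenhuis operator such that $R-\lambda$ is equivalent to $R_1-\lambda$. After a coordinate change $x\mapsto x+O(2)$ independent of $\lambda$, we have $R=R_1$ in the formal and analytic categories, and \eqref{factor} in the smooth category.
\end{lemma}
{\it Proof.} Put $F=R-\lambda$. The field $\cE$ commutes with the columns of $R_1-\lambda$. Its pull-back by the equivalence has the form $Y+\lambda\partial_\lambda$ with $Y=x+O(2)$, and the commutator with this field preserves $F\cO^n$.

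Write $Y=X(x)+FW$. The terms of order at most one give $W(0)=0$ and $X=x+O(2)$. The field $FW$ also preserves $F\cO^n$, hence so does $X+\lambda\partial_\lambda$. A vector field with linear part $E$ is linearizable in each category, by the theorems of Poincar\'e and Sternberg \cite{ster}. So we may assume $X=E$. Then
\[
\cL_ER-R=\cE F-F=FC
\]
for some matrix $C$, and $C(0)=0$ by Lemma \ref{division}. In the formal and analytic categories the same lemma gives $C=0$, so $R=R_1$.

In the smooth category, $F_s=s^{-1}F(sx,s\lambda)$ satisfies the linear equation
\[
\partial_sF_s=F_s\cdot s^{-1}C(sx,s\lambda),
\]
whose coefficient is smooth at $s=0$. Integrating from $s=0$ to $s=1$ gives \eqref{factor}. $\blacksquare$

\section{Proof of Proposition \ref{real}}\label{secreal}

\subsection{Polynomial normal form of a pencil}

Let $e$ be expanding. Put $A=L_e$, $y=x-\lambda A^{-1}e$ and $F_0=R_1-\lambda$. In the variables $(y,\lambda)$ the matrix $F_0$ is linear, $\cE$ keeps its form, and
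\[
F_0e=Ay,\qquad [F_0\xi,F_0\eta]=-F_0[\xi,\eta]\qquad(\xi,\eta\in\fa).
\]
Decompose $\fa$ according to the real parts of the eigenvalues of $A$. Choose adapted linear coordinates $y_i$, and let $w_i>0$ be the corresponding real parts. Likewise choose a basis $\xi_j$ of $\fa$ adapted to the real parts $d_j$ of the eigenvalues of $\ad_e=[e,\cdot\,]$. We identify a pencil $F$ with the $n$-tuple of fields $F_j=F\xi_j$.

Give $y_i$ the \textbf{weight} $w_i$, give $\partial_{y_i}$ the weight $-w_i$, and give $\lambda$ the weight $0$. Since $w_i>0$, the following objects are finite-dimensional.
\begin{itemize}
\item $\cP$ is the space of $n$-tuples $F$ of polynomial vector fields $F_j(y)$ of weights $-d_j$.
\item $\cV$ is the algebraic set of pairs $(F,c)$, where $F\in\cP$, the $c_{ij}^k(y)$ are polynomials of weight $d_k-d_i-d_j$, and $[F_i,F_j]=\sum c_{ij}^kF_k$.
\item $\Gamma$ is the algebraic group of transformations $F\mapsto\phi_*(FU)$ of $\cP$. Here $\phi$ is a polynomial automorphism whose $i$-th component has weight $w_i$, and $U$ is an invertible polynomial matrix whose entry $U^k_j$ has weight $d_k-d_j$.
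\end{itemize}
Let $K_0-1\ge1$ be the largest degree of the polynomials in these definitions. The orbits of $\Gamma$, like those of any real algebraic action, are semi-algebraic embedded analytic submanifolds.

\begin{lemma}\label{normal}
Every pencil $F=F_0+O(K)$, $K\ge2$, is equivalent to a pencil $F'=F_0+O(K)$ which, together with suitable structure functions $c$, is a curve $\lambda\mapsto(F',c)$ in $\cV$.
\end{lemma}
{\it Proof.} The zeros of $Z=Fe=Ay+O(K)$ form a curve $y=O(\lambda^K)$. After a shift we may assume $Z(0,\lambda)=0$. For $u\in\cO^n$ we have $[Z,Fu]=F(Z-C)u$ with a matrix $C$, and $C=\ad_e+O(K-1)$ by Lemma \ref{division}.

We apply Lemma \ref{exponents} of Appendix A to $Z$ on $\cO$ and to $Z-C$ on $\cO^n$. Here $I=(y_1,\dots,y_n)$, and $N\ge K$ is large enough for the finitely many exponents used below.

Let $y_i'$ be the function of exponent $w_i$ whose class modulo $I^N$ is the component of exponent $w_i$ of $y_i$. In the same way let $u_j\in\cO^n$ correspond to the component of exponent $-d_j$ of $\xi_j$. Modulo $O(K)$ the function $y_i$ already has exponent $w_i$. Modulo $O(K-1)$ the vector $\xi_j$ already has exponent $-d_j$. Hence
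\[
y'_i=y_i+O(K),\qquad y_i'\in I,\qquad u_j=\xi_j+O(K-1).
\]

The monomials in $y'$ of degree less than $N$ form a basis of $\cO/I^N$ over the functions of $\lambda$, and each has exponent equal to its weight. By Lemma \ref{exponents}, a function of exponent $w$ is therefore a polynomial of weight $w$ in $y'$, with coefficients depending on $\lambda$. The function $(Fu_j)(y_i')$ has exponent $w_i-d_j$. So in the coordinates $y'$ the fields $F'_j=Fu_j$ form a curve in $\cP$, and $F'=F_0+O(K)$.

Finally, expand a relation $[F'_i,F'_j]=\sum c_{ij}^kF'_k$ in powers of $y'$ and keep the terms of weight $-d_i-d_j$. This gives structure functions of the required form. $\blacksquare$

For $F_0$ this construction changes nothing. Thus $F_*=F_0|_{\lambda=1}$, with its constant structure functions $c_*$, is a point of $\cV$. To a pencil $(F,c)$ in the normal form of Lemma \ref{normal} we assign the rescaled curve
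\begin{equation}\label{rescale}
\widetilde F_\lambda(y)=\lambda^{-1}F(\lambda y,\lambda),\qquad \widetilde c_\lambda(y)=c(\lambda y,\lambda).
\end{equation}
It lies in $\cV$, is regular at $\lambda=0$, and passes through $(F_*,c_*)$ at $\lambda=0$. Consider the following condition.
\begin{center}
(R)\quad Every $(F,c)\in\cV$ sufficiently close to $(F_*,c_*)$ has $F\in\Gamma F_*$.
\end{center}

We use Artin's theorem \cite{artin} in this form: a formal curve in an algebraic set agrees, to any prescribed order, with an analytic curve in that set.

\subsection{Condition (R) holds}

\begin{lemma}\label{rigid}
If {\rm(R)} holds, then every pencil $F_0+O(K_0)$ is equivalent to $F_0$.
\end{lemma}
{\it Proof.} Bring the pencil to normal form. Then $\widetilde F_\lambda=F_*+O(\lambda^{K_0-1})$, and this curve lies in $\Gamma F_*$. In the formal category this follows from Artin's theorem: otherwise some analytic curve in $\cV$ through $(F_*,c_*)$ would violate a local equation of the orbit.

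A local analytic section of the orbit map gives a curve $(\phi_\lambda,U_\lambda)$ in $\Gamma$ which takes $\widetilde F_\lambda$ to $F_*$ and equals the identity up to $O(\lambda^{K_0-1})$. Put
\[
\Phi(y,\lambda)=\lambda\phi_\lambda(y/\lambda),\qquad U(y,\lambda)=U_\lambda(y/\lambda).
\]
All degrees in $y$ are at most $K_0-1$. So $\Phi$ and $U$ have no poles at $\lambda=0$, and $\Phi=y+O(2)$, $U(0)=\Id$. They take $F$ to $F_0$. $\blacksquare$

\subsection{Condition (R) fails}

\begin{lemma}\label{nonrigid}
If {\rm(R)} fails, then some analytic Nijenhuis operator with linear part $R_1$ is not formally linearizable.
\end{lemma}
{\it Proof.} The curve selection lemma for semi-algebraic sets \cite{bcr} gives an analytic curve $(F^s,c^s)$ in $\cV$ which starts at $(F_*,c_*)$ and has $F^s\notin\Gamma F_*$ for small $s>0$. Put
\[
F(y,\lambda)=\lambda F^s(y/\lambda),\qquad c(y,\lambda)=c^s(y/\lambda),\qquad s=\lambda^{K_0}.
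\]
This is an analytic pencil in normal form, and $\widetilde F_\lambda=F^s$. By Lemma \ref{realize} it comes from an analytic Nijenhuis operator.

Suppose this operator is formally linearizable. Pulling back $\cE$, we find a formal field $Y=y+O(2)$ and a formal matrix $C$ with $C(0)=0$ such that
\[
[Y+\lambda\partial_\lambda,F_j]=\sum_k C^k_jF_k .
\]
Keeping only the terms of weight $-d_j$, we may assume that $Y$ has weight $0$ and $C^k_j$ has weight $d_k-d_j$. After the rescaling \eqref{rescale} the equation reads
\[
\lambda\partial_\lambda\widetilde F=-[\widetilde Y,\widetilde F]+\widetilde F\widetilde C,\qquad
\widetilde Y=\lambda^{-1}Y(\lambda y,\lambda)-y,\quad \widetilde C=C(\lambda y,\lambda).
\]
Both $\widetilde Y$ and $\widetilde C$ are divisible by $\lambda$. Hence $\partial_\lambda\widetilde F=\gamma(\lambda)\widetilde F$, where $\gamma$ is a formal curve in the Lie algebra of $\Gamma$. It follows that $\widetilde F_\lambda=g(\lambda)F_*$ for a formal curve $g$ in $\Gamma$.

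So the local analytic equations of the orbit vanish on $\widetilde F_\lambda$ as formal series, and therefore identically. This contradicts the choice of $F^s$. $\blacksquare$

\subsection{End of the proof}

Conditions 1 and 2 of the Proposition each imply condition 3. Assume condition 3. Then (R) holds by Lemma \ref{nonrigid}.

Let $R$ be a Nijenhuis operator with linear part $R_1$, in any of the three categories. Bring the Taylor series of $R-\lambda$ to the normal form $F$ of Lemma \ref{normal}, with $K=2$. By Artin's theorem there is an analytic pencil $F'=F+O(K_0)$. By Lemma \ref{realize} and condition 3, $F'$ is formally equivalent to $F_0$. Thus $R-\lambda$ is formally equivalent to a pencil $F_0+O(K_0)$.

Replace this formal equivalence by a Taylor polynomial of high degree. We see that $R-\lambda$ is equivalent to a pencil $F_0+O(K_0)$ in the category of $R$ itself. Lemmas \ref{rigid} and \ref{descent} now give conditions 1 and 2 and formula \eqref{factor}. The Proposition is proved. $\blacksquare$

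For the examples we record a special case.

\begin{corr}\label{unit}
If $\fa$ has a unit, then conditions 1--3 hold if and only if every $n$-dimensional Lie subalgebra of $\gl(\fa)$ close to $L(\fa)=\{L_\xi\}$ is conjugate to $L(\fa)$.
\end{corr}
{\it Proof.} Take the unit as $e$. Then $w_i=1$, $d_j=0$, $F_*\xi=L_\xi y$, and $\Gamma$ acts by conjugation and change of basis. The map $\xi\mapsto L_\xi$ is injective, so the stated property is (R). Since $K_0=2$, Lemma \ref{rigid} applies to every pencil. It remains to use Lemmas \ref{descent} and \ref{nonrigid}. $\blacksquare$

\section{Proof of Theorem \ref{main}}\label{secmain}

Smooth non-degeneracy implies condition 3 of Proposition \ref{real}. So it is enough to linearize a smooth Nijenhuis operator $R$ that satisfies \eqref{factor}.

If all $R_1(x)$ have real spectrum, there is nothing more to do. For small $x$ the rational function $(R_1-\lambda)^{-1}(R-R_1)=B-\Id$ of $\lambda$ has no poles and vanishes at infinity, so $R=R_1$. In general \eqref{factor} controls the non-real eigenvalues only up to errors that are flat in their imaginary parts. We shall remove these errors by constructing a smooth field $X=E+Y$, with $Y$ flat at the origin, such that $\cL_XR=R$.

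\subsection{Non-real eigenvalues of $R_1$}

By Borel's theorem, extend $B$ smoothly to complex $\lambda$ with the Taylor series $\sum(i\im\lambda)^k\partial_\lambda^kB/k!$ along the real axis. Then
\begin{equation}\label{flat}
R-\lambda-(R_1-\lambda)B\quad\text{is flat along }\im\lambda=0 .
\end{equation}
We work in a ball $|x|<2\varepsilon$ so small that $B$ is defined and invertible for $\lambda$ in a disc containing the spectra of $R$ and $R_1$.

A \textbf{base pair} $(x_0,\lambda_0)$ consists of a point $|x_0|<\varepsilon$ and an eigenvalue $\lambda_0$ of $R_1(x_0)$ with $\rho=\im\lambda_0>0$. The objects below depend on the base pair, but all constants and exponents are independent of it. We decrease $\varepsilon$ finitely many times, which makes $\rho$ small.

A function is \textbf{moderate} if it and each of its derivatives are bounded by some power of $1/\rho$. It is \textbf{negligible} if it and each of its derivatives are $O(\rho^N)$ for every $N$. A \textbf{small ball} is a ball about $x_0$ whose radius is a fixed power of $\rho$. Multiplication by moderate functions and composition with moderate maps preserve both classes. The difference \eqref{flat} is negligible for $|\lambda-\lambda_0|<\rho$.

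By (S), the operator $R_1$ is block diagonal. Let $\chi_k(x,\lambda)$ be the characteristic polynomial of its $k$-th block. On the compact semi-algebraic set $\{\chi_k=0,\ |x|\le1\}$ the derivative $\partial_\lambda\chi_k$ vanishes only where $\im\lambda=0$. The \L ojasiewicz inequality \cite{bcr} gives
\[
|\partial_\lambda\chi_k|\ge c\,|\im\lambda|^{\kappa}
\]
on this set, for some $c,\kappa>0$. Thus an eigenvalue $z_k$ of the $k$-th block with $|z_k-\lambda_0|<\rho/2$ is separated from the other eigenvalues of that block by a power of $\rho$. By the Riesz formula, $z_k$ and its spectral projector $P_k$ extend to moderate functions on a small ball.

Homogeneity gives $Ez_k=z_k$. By \eqref{eigen}, the moderate eigenvector field $v_k=P_kE/z_k$ satisfies $\dd z_k(v_k)=1$ and $\dd\bar z_k(v_k)=0$. By the inverse function theorem, $\re z_k$, $\im z_k$ and suitable affine functions form a chart on a small ball of $\fa_k$. This chart and its inverse are moderate.

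Let $\delta$ be a sufficiently high power of $\rho$. Call a block \textbf{active} if at $x_0$ it has an eigenvalue within $\delta/10$ of $\lambda_0$, and number the active blocks $1,\dots,m$. On them use the charts just described. On the other blocks use affine coordinates multiplied by a high power of $1/\rho$. We get a moderate chart $(z_1,\dots,z_m,u)$ with moderate inverse and $u(x_0)=0$. It covers the polydisc
\[
|z_k-\lambda_0|\le\delta,\qquad |u|\le\delta,
\]
and on this polydisc all other eigenvalues of $R_1$ stay at distance at least $\delta/20$ from $\lambda_0$. So for $|\lambda-\lambda_0|\le\delta/40$,
\begin{equation}\label{product}
\det(R_1-\lambda)=H\,p,\qquad p=(z_1-\lambda)\cdots(z_m-\lambda),
\end{equation}
where $H$ and $1/H$ are moderate.

\subsection{Non-real eigenvalues of $R$}

Eigenvalues of different blocks may collide, so ordinary perturbation theory does not show that the eigenvalues of $R$ are smooth. We obtain their level sets as stable manifolds.

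\begin{lemma}\label{branch}
Let $z_1(x_0)=\lambda_0$. On a small ball there is a smooth function $\mu$ such that $\det(R-\mu)=0$ and $\mu-z_1$ is negligible.
\end{lemma}
{\it Proof.} For $|\lambda-\lambda_0|\le\delta/40$ let $Z_1$ be the real vector field
\[
\dot z_1=m(z_1-\lambda),\qquad \dot z_k=-(z_k-\lambda)\quad(k>1),\qquad \dot u=-u .
\]
It satisfies $Z_1p=p$. Each $P_kZ_1=\dot z_kv_k$ is a constant multiple of $(R_1-\lambda)v_k$. On the image of $\Id-\sum P_k$ the operator $R_1-\lambda$ has a moderate inverse. Hence $Z_1=(R_1-\lambda)a_1$ for a moderate complex field $a_1$.

Put $a=B^{-1}a_1$. By \eqref{flat}, $(R-\lambda)a-Z_1$ is negligible, and so is its conjugate $(R-\bar\lambda)\bar a-Z_1$. Therefore the real field
\[
Z=(R-\lambda)(R-\bar\lambda)\,\frac{a-\bar a}{\lambda-\bar\lambda}
\]
differs from $Z_1$ by a negligible field.

Use the coordinates $\zeta=\delta^{-1}(z_1-\lambda,\dots,z_m-\lambda,u)$, with the norm $|\zeta|$ equal to the largest modulus of a component. Lemma \ref{stable} of Appendix B gives a negligible function $\varphi$ such that the forward trajectories of $Z$ starting on
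\begin{equation}\label{graph}
z_1=\lambda+\varphi(z_2,\dots,z_m,u,\lambda),\qquad |\zeta|<1/2,
\end{equation}
remain in $|\zeta|\le3/4$.

Consider $\psi=\det(R-\lambda)/(H\det B)$. By \eqref{flat} and \eqref{product}, $\psi-p$ is negligible. The field $Z$ is $R-\lambda$ applied to a moderate field, so \eqref{chi} gives $Z\psi=c\psi$ with a moderate function $c$. Comparing with $Z_1p=p$, we see that $(c-1)p$ is negligible.

Let $\eta$ be a fixed high power of $\rho$. Every point with $|\zeta|\le3/4$ is within $\zeta$-distance $\eta$ of a point where $|p|\ge(\delta\eta)^m$. At the latter point $c-1=O(\rho^N)$ for all $N$. As $c$ is moderate, we get $|c-1|<1/2$ throughout $|\zeta|\le3/4$.

Thus $|\psi|$ grows exponentially along any trajectory in this compact set on which it is non-zero. So $\psi=0$ on \eqref{graph}. Solving \eqref{graph} for $\lambda$ by the implicit function theorem gives the required function $\lambda=\mu(x)$. $\blacksquare$

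Now fix $x_0$. Let $z_1,\dots,z_r$ denote all eigenvalues of the blocks of $R_1(x_0)$ in the upper half-plane, and put $\rho_j=\im z_j(x_0)$. Lemma \ref{branch} gives germs $\mu_1,\dots,\mu_r$ at $x_0$, with $|\mu_j-z_j|<\rho_j/2$.

\begin{lemma}\label{frame}
The germs $\mu_j,\bar\mu_j$ are pairwise distinct on a dense open set, and at $x_0$ they give all non-real eigenvalues of $R$, with multiplicities. There are smooth germs of complex vector fields $V_j$ at $x_0$, moderate with respect to $\rho_j$, such that $RV_j=\mu_jV_j$ and $\dd\mu_j(V_j)=1$.
\end{lemma}
{\it Proof.} Suppose $\mu_j(x_0)=\mu_k(x_0)$ with $j\ne k$. Then $\rho_j$ and $\rho_k$ are comparable, and $z_j(x_0)-z_k(x_0)$ is $O(\rho_j^N)$ for all $N$. So $z_j$ and $z_k$ belong to different blocks, and $\dd(\mu_j-\mu_k)(v_j)$ is close to $1$. This proves that the germs are distinct on a dense open set. Hence $\prod(\lambda-\mu_j)(\lambda-\bar\mu_j)$ divides $\det(R-\lambda)$ near $x_0$.

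By \eqref{factor}, $R(x_0)$ and $R_1(x_0)$ have the same real eigenvalues with the same multiplicities. So we have found all non-real eigenvalues of $R(x_0)$. Each $\mu_j$ satisfies \eqref{eigen} on a dense set, hence everywhere near $x_0$.

Take the base pair $(x_0,z_j(x_0))$. Choose a circle about $\lambda_0$, of radius between $\delta/40$ and $\delta/20$, at distance at least $\delta/(200n)$ from the spectrum of $R(x_0)$. The corresponding Riesz projector $P$ of $R$ is moderate on a small ball. The circle encloses eigenvalues $\mu_k$, $k\in J$, where $j\in J$ and the $z_k$ belong to distinct active blocks.

The matrix $\big(\dd\mu_k(v_l)\big)_{k,l\in J}$ differs from the identity by a negligible matrix. So there are moderate combinations $v_l'$ of the $v_k$ with $\dd\mu_k(v'_l)=\delta_{kl}$. Since $\dd\mu_k\circ P=\dd\mu_k$ and $P$ has rank $|J|$, the fields $Pv'_l$ form the basis of the image of $P$ dual to the $\dd\mu_k$. By \eqref{eigen} they are eigenvectors. Put $V_j=Pv_j'$. $\blacksquare$

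\subsection{The linearizing vector field}

For each $x_0$ define a smooth germ at $x_0$ by
\begin{equation}\label{Y}
Y^{x_0}=2\re\sum_{j=1}^r(\mu_j-E\mu_j)V_j .
\end{equation}
Since $Ez_j=z_j$, every derivative of the $j$-th term at $x_0$ is $O(\rho_j^N)$ for all $N$, uniformly in $x_0$. Where $\mu_j$ is a simple eigenvalue, this term is determined by $\mu_j$ and $R$ alone.

\begin{lemma}
The field $Y(x)=Y^x(x)$ is smooth, and it is flat at the origin.
\end{lemma}
{\it Proof.} Let $x$ be close to $x_0$. Some terms of $Y^x$ have eigenvalues close to the non-real eigenvalues of $R(x_0)$. Their sum agrees with $Y^{x_0}$ on a dense subset of a neighbourhood of $x$, hence on the whole neighbourhood. The other terms have $\rho_j=O(|x-x_0|^{1/n})$, by H\"older continuity of the roots of a monic polynomial. Thus for every multi-index $\alpha$,
\[
(\partial^\alpha Y^x)(x)=(\partial^\alpha Y^{x_0})(x)+O(|x-x_0|^2).
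\]
So each function $x\mapsto(\partial^\alpha Y^x)(x)$ is differentiable at $x_0$, with partial derivatives $(\partial_i\partial^\alpha Y^{x_0})(x_0)$. This proves smoothness. The sum \eqref{Y} is empty for $x_0=0$, which proves flatness. $\blacksquare$

Put $X=E+Y$. We check that $\cL_XR=R$ on the dense open set where the non-real eigenvalues of $R$ are simple and their number is locally constant. Let $P_0$ be the spectral projector of $R$ for the real part of the spectrum.

Applying $\cE-1$ to \eqref{factor}, we get, for real $\lambda$,
\[
\cL_ER-R=(R-\lambda)B^{-1}\cE B .
\]
So $(R-\lambda)^{-1}(\cL_ER-R)$ has no real poles. Taking residues gives $P_0(\cL_ER-R)=0$. Split $R$ into its real and non-real blocks by the Splitting Theorem. The field $Y$ has no components along the real block, and that block does not depend on the other variables. Hence $P_0\cL_YR=0$. Together these give
\[
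P_0(\cL_XR-R)=0 .
\]

Next, $X\mu_j=\mu_j$ by \eqref{Y} and \eqref{eigen}. Applying $\cL_X$ to \eqref{eigen} gives
\[
\dd\mu_j\circ(\cL_XR-R)=0,
\]
and the same holds for $\bar\mu_j$. The projector $P_0$ and the covectors $\dd\mu_j,\dd\bar\mu_j$ have no common kernel. Therefore $\cL_XR=R$.

By Sternberg's theorem a smooth coordinate change tangent to the identity takes $X$ to $E$. In the new coordinates the entries of $R$ are smooth and homogeneous of degree one, so $R=R_1$. Theorem \ref{main} is proved. $\blacksquare$

\section{Proof of Theorem \ref{examples}}\label{secex}

\begin{lemma}\label{cohom}
Let $\fa$ have a unit. Suppose $\fg=L(\fa)=\mathfrak r\ltimes\mathfrak u$, where $\mathfrak u$ is an ideal and $\mathfrak r$ is reductive and acts completely reducibly on $\fa$. Put $M=\gl(\fa)/\fg$. If the complex $C^\bullet(\mathfrak u,M)^{\mathfrak r}$ of invariant cochains has no cohomology in degrees $0$ and $1$, then $H^0(\fg,M)=H^1(\fg,M)=0$, and $\fa$ is formally and analytically non-degenerate.
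\end{lemma}
{\it Proof.} The Hochschild--Serre spectral sequence \cite{hs} has second page $H^\bullet(\mathfrak r)\otimes H^\bullet(\mathfrak u,M)^{\mathfrak r}$, which gives the vanishing. By Richardson's theorem \cite{rich}, $H^1(\fg,\gl(\fa)/\fg)=0$ implies that all nearby subalgebras of the same dimension are conjugate to $\fg$. Apply Corollary \ref{unit}. $\blacksquare$

\subsection{Commutative algebras}

A commutative left-symmetric algebra is associative. If it is semisimple, it is $\R^p\oplus\C^q$; the diagonal algebra is the case $q=0$. Then $\fg$ is abelian, acts completely reducibly and equals its own centralizer. So Lemma \ref{cohom} applies with $\mathfrak u=0$. Condition (S) is clear, and Theorem \ref{main} gives smooth non-degeneracy.

Now let $\fa$ have a unit $e$ and not be semisimple. It has a local summand $\mathbb K\oplus\mathfrak m$ with $\mathbb K=\R$ or $\C$ and a nilpotent ideal $\mathfrak m\ne0$. Take a non-zero $\mathbb K$-linear map from $\mathfrak m/\mathfrak m^2$ to the annihilator of $\mathfrak m$ in $\mathfrak m$. Extended by zero, it is a derivation $D$ of $\fa$. The function $\tau(\xi)=\tr L_\xi$ satisfies $\tau\circ D=0$ and $\tau(e)=n$. We have
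\[
[L_\xi+s\tau(\xi)D,\ L_\eta+s\tau(\eta)D]=L_\zeta,\qquad \zeta=s\big(\tau(\xi)D\eta-\tau(\eta)D\xi\big),\quad\tau(\zeta)=0 .
\]
So the operators $L_\xi+s\tau(\xi)D$ form a Lie algebra, which is non-abelian for $s\neq0$. By Corollary \ref{unit}, condition 3 of Proposition \ref{real} fails. Hence $\fa$ is degenerate in all three categories.

\subsection{Differentially non-degenerate algebras of dimension three}

These algebras are listed in \cite[Theorem 1.2]{ms}, and they are formally non-degenerate by \cite[Theorem 1.3]{ms}. Condition (S) holds because $n=3$. In the notation and bases of \cite{ms}, they have the following expanding elements.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Algebra & $e$ & Eigenvalues of $L_e$\\
\hline
$\mathfrak b_4^\pm\oplus\mathfrak d$ & $\eta_1+\eta_3$ & $2,\,1,\,1$\\
$\mathfrak c_5^\pm\oplus\mathfrak d$, $\mathfrak s_1$, $\mathfrak s_2$ & $\eta_1+\eta_3$ & $1,\,1,\,1$\\
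$\mathfrak s_3$ & $2\eta_1+\eta_3$ & $2,\,1,\,1$\\
$\mathfrak s_4$ & $-\eta_1$ & $1,\,2/3,\,1/3$\\
\hline
\end{tabular}
\end{center}
So Theorem \ref{main} applies.

\subsection{Symmetric matrices}

The product is $\xi\star x=\check\xi x+x\check\xi^T$, where $\check\xi$ is the lower triangular matrix with $\check\xi+\check\xi^T=\xi$ \cite{vin}. The identity matrix is a unit.

The determinant of $R_1(x)$ is the product of the leading principal minors of $x$. Indeed, both are semi-invariants of the lower triangular group, and they agree on diagonal matrices. So the eigenvalues of $R_1(x)$ are those of the leading principal submatrices of $x$. They are real, and (S) holds.

Here $\fg=\mathfrak r\ltimes\mathfrak u$ is a Borel subalgebra of $\gl_m$, with $\mathfrak r$ diagonal. The module $M$ has the submodule $\gl_m/\fg$, with quotient $\gl(\fa)/\gl_m$. The complex $C^\bullet(\mathfrak u,\gl_m/\fg)$ has no zero weight. By Schur's lemma $\gl(\fa)/\gl_m$ has no $\gl_m$-invariants. By Kostant's theorem \cite{kost}, the $\mathfrak u$-cohomology of a non-trivial irreducible finite-dimensional $\gl_m$-module has no zero weight. Hence $H^\bullet(\mathfrak u,M)^{\mathfrak r}=0$, and Lemma \ref{cohom} and Theorem \ref{main} apply. Theorem \ref{examples} is proved. $\blacksquare$

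\section{Proof of Theorem \ref{counter}}\label{seccounter}

\subsection{The algebra}

Let $\fa$ be the space of real $2\times5$ matrices $x=(X\,|\,v_1,v_2,v_3)$, where $X$ is a $2\times2$ block. Fix pairwise independent vectors $\ell_1,\ell_2,\ell_3\in\R^2$, and vectors $u_k\notin\R\ell_k$. The linear maps
\begin{equation}\label{action}
x\mapsto\big(AX\ |\ Av_k+t_kv_k+a_kX\ell_k,\ k=1,2,3\big),\qquad A\in\gl_2,\quad t_k,a_k\in\R,
\end{equation}
form a ten-dimensional Lie algebra $\fg$. Evaluation at $e=(\Id|\,u_1,u_2,u_3)$ is a bijection $\fg\to\fa$. Denote its inverse by $\xi\mapsto L_\xi$. Then $\xi\star x=L_\xi x$ is a left-symmetric product with unit $e$. Up to a constant factor,
\begin{equation}\label{charpoly}
\det(R_1(x)-\lambda)=\det(X-\lambda)^2\prod_{k=1}^3\det\big((X-\lambda)\ell_k,\ v_k-\lambda u_k\big).
\end{equation}

We apply Lemma \ref{cohom}, with $\mathfrak r$ given by the parameters $A,t_k$ and $\mathfrak u$ by the $a_k$. The invariant $0$-cochains are the maps $x\mapsto(Xb\,|\,0)$, with $b\in\gl_2$ taken modulo scalars. The invariant $1$-cochains form the space $\bigoplus_k\R^2/\R\ell_k$. Up to sign, the differential is $b\mapsto(b\ell_k)_k$.

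A $2\times2$ matrix with three distinct eigenlines is scalar. So the differential is injective, and it is bijective because both spaces have dimension three. Thus $\fa$ is formally and analytically non-degenerate.

A derivation of $\fa$ normalizes $\fg$, so it lies in $\fg$ because $H^0(\fg,M)=0$. It annihilates $e$, so it is zero. Hence the automorphism group of $\fa$ is discrete.

\subsection{A flat perturbation}

Let $\Omega\subset\fa$ be the open set where $X$ has non-real eigenvalues. On $\Omega$ let $\mu$ be the eigenvalue of $X$ with $\im\mu>0$, and let $(z,1)^T$ be its eigenvector. Then $(\mu,z)$ are complex coordinates on the set of such matrices $X$.

The $X$-component of $R_1(x)\xi$ is $AX$, where $A$ is the $X$-component of $\xi$. The variations of $\mu$ and $z$ depend only on the value of the variation of $X$ on the eigenvector. Therefore
\[
\dd\mu\circ R_1=\mu\,\dd\mu,\qquad \dd z\circ R_1=\mu\,\dd z .
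\]
In particular, the complex matrix $A=\partial X/\partial z$ satisfies $AX=\mu A$.

We lift this matrix to a smooth eigenvector field of $R_1$ on all of $\Omega$. Put $c_k=(X-\mu)\ell_k$ and $v_k'=v_k-\mu u_k$. Since $\ell_k$ is real, $c_k$ never vanishes. Choose smooth vectors $n_k$ with $\det(c_k,n_k)=1$, and put $b_k=An_k$. As $Ac_k=0$, Cramer's rule gives
\[
Av_k'=\det(c_k,v_k')\,b_k=\det(b_k,v_k')\,c_k+\det(c_k,b_k)\,v_k' .
\]
Let $W$ be the element of $\fa\otimes\C$ with parameters $A$, $t_k=-\det(c_k,b_k)$ and $a_k=-\det(b_k,v_k')$ in \eqref{action}. Then $W\star(x-\mu e)=0$. So $W$ is a smooth field on $\Omega$ with
\[
R_1W=\mu W,\qquad \dd z(W)=1,\qquad \dd\mu(W)=\dd\bar\mu(W)=\dd\bar z(W)=0 .
\]

Let $D_j$ be the closed disc with centre $2^{-j}i$ and radius $2^{-j-2}$. Let $h_j\ge0$ be a non-zero smooth function supported in $D_j$. Put
\[
h=\sum_j\varepsilon_jh_j,\qquad
Q=2\re\big[(\mu-\bar\mu)\,h(\mu)\,\dd\bar\mu\otimes W\big]\ \text{ on }\Omega,\qquad Q=0\ \text{ elsewhere}.
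\]
The set $\{x\in\Omega:\mu\in D_j\}$ is closed in $\fa$ and does not contain the origin. So each term of $Q$ is smooth on $\fa$ and vanishes near the origin. If the numbers $\varepsilon_j>0$ decrease fast enough, $Q$ is smooth and is flat at the origin. Put $R=R_1+Q$. On $\Omega$ we have
\begin{equation}\label{covectors}
\dd\mu\circ R=\mu\,\dd\mu,\qquad(\dd z+h\,\dd\bar\mu)\circ R=\mu\,(\dd z+h\,\dd\bar\mu).
\end{equation}

By \eqref{charpoly}, $\mu$ has multiplicity exactly two on a dense open subset of $\Omega$. There the Splitting Theorem gives local coordinates $(\mu,z,y)$ in which $R_1$ is the direct sum of multiplication by $\mu$ on $\C^2$ and a Nijenhuis operator $R'(y)$. In these coordinates $W=\partial_z$.

Solve $\partial f/\partial\bar\mu=h$ locally. By \eqref{covectors}, $R$ has the same block form in the coordinates $(\mu,z+f(\mu),y)$. By continuity, $R$ is a Nijenhuis operator everywhere, and it has the same characteristic polynomial as $R_1$.

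\subsection{Absence of a smooth linearization}

Suppose that $\Psi^*R_1=R$ for a local diffeomorphism $\Psi$ with $\Psi(0)=0$. Then $\dd\Psi(0)$ is an automorphism of $\fa$, so we may assume that it is the identity.

For real $t$, the only point where $R_1=t\Id$ is $te$, and $R(te)=t\Id$. Hence $\Psi(te)=te$. For $t\ne0$ the field $Q$ vanishes near $te$, so $\dd\Psi(te)$ is an automorphism. By discreteness, $\dd\Psi(te)=\Id$ for all small $t$.

Let $J_z$ be the real matrix with eigenvalue $i$ and eigenvector $(z,1)^T$. For small $\mu=t+i\rho$ with $\rho>0$, and for $|z-i|\le1/2$, consider the points
\[
x(\mu,z)=te+\rho\,(J_z\,|\,0).
\]
Their coordinates are indeed $(\mu,z)$, and $\Psi(x(\mu,z))=x(\mu,z)+O(\rho^2)$. So $\Psi(x(\mu,z))\in\Omega$, and the function $w(\mu,z)=z\big(\Psi(x(\mu,z))\big)$ satisfies
\begin{equation}\label{boundary}
w=z+O(\rho).
\end{equation}

By \eqref{charpoly}, the only eigenvalue of $R$ at $x(\mu,z)$ in the upper half-plane is $\mu$, with multiplicity two. So $\dd(z\circ\Psi)$ is an eigencovector of $R$ for this eigenvalue, and it is a combination of the two covectors in \eqref{covectors}. This means that
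\[
w_{\bar z}=0,\qquad w_{\bar\mu}=h\,w_z .
\]
By \eqref{boundary} and the Cauchy estimate, $w_z(\mu,i)=1+O(\rho)$.

The function $w(\mu,i)$ is holomorphic on a half-disc with the discs $D_j$ removed, which is a connected set. By \eqref{boundary} it has the constant boundary value $i$ on the real axis. By the reflection principle it equals $i$ on this whole set. For large $j$, Stokes' formula now gives
\[
0=\int_{D_j}w_{\bar\mu}(\mu,i)\,\dd t\,\dd\rho=\int_{D_j}h\,w_z(\mu,i)\,\dd t\,\dd\rho .
\]
The right-hand side has positive real part. This contradiction proves Theorem \ref{counter}. $\blacksquare$

\section{Appendix A: Expanding vector fields depending on a parameter}

Let $\Lambda\subset\cO$ consist of the functions of $\lambda$, and let $I=(y_1,\dots,y_n)$. Let $Z$ be a vector field with $Z(0,\lambda)=0$. Assume that the eigenvalues of its linear part $A$ at $\lambda=0$ have positive real parts. Consider the $\Lambda$-linear operator $\cT=Z+M$ on $\cO^m$, where $Z$ acts componentwise and $M$ is a matrix function.

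\begin{lemma}\label{invert}
The operator $\cT$ is bijective on $I^N\cO^m$ for all $N\ge N_0$. The number $N_0$ depends only on $A$ and on a lower bound for the real parts of the eigenvalues of $M(0)$.
\end{lemma}
{\it Proof.} Choose $a>0$ smaller than the real parts of the eigenvalues of $A$. Choose $b$ such that $-b$ is smaller than the real parts of the eigenvalues of $M(0)$. Let $Na>b$. In the formal category $\cT$ is invertible on each quotient $I^k\cO^m/I^{k+1}\cO^m$ with $k\ge N$, and this suffices.

In the smooth category let $\phi_s$ be the flow of $-Z$, and let $T_s$ solve $\dot T_s=-T_s\,(M\circ\phi_s)$ with $T_0=\Id$. Near the origin, for $s\ge0$,
\[
|\phi_s(y)|\le Ce^{-as}|y|,\qquad |T_s|\le Ce^{bs}.
\]
By induction on the order, the variational equations show that all derivatives of $\phi_s$ and $T_s$ in $(y,\lambda)$ are $O(e^{-as})$ and $O(e^{bs})$ respectively, up to polynomial factors in $s$. For the derivatives in $\lambda$ this uses $Z(0,\lambda)=0$. So for $g\in I^N\cO^m$ the integral
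\[
f=\int_0^\infty T_s\,(g\circ\phi_s)\,\dd s
\]
converges with all derivatives, and $f\in I^N\cO^m$. The identity $\frac{\dd}{\dd s}\big(T_s\,(f\circ\phi_s)\big)=-T_s\,\big((\cT f)\circ\phi_s\big)$ shows that this formula gives the unique solution of $\cT f=g$ in $I^N\cO^m$. In the analytic category we use the same integral on a complex neighbourhood. $\blacksquare$

We say that $f$ has \textbf{exponent} $w\in\R$ if $P(\cT)f=0$ for a monic polynomial $P\in\Lambda[t]$ all of whose roots at $\lambda=0$ have real part $w$. By the Cayley--Hamilton theorem there is an equivalent condition: $f$ lies in the $\Lambda$-span of finitely many elements on which $\cT$ acts by a matrix whose eigenvalues at $\lambda=0$ have real part $w$. Hence the elements of exponent $w$ form a $\Lambda$-module, and exponents add under every $\Lambda$-bilinear pairing that obeys the Leibniz rule.

\begin{lemma}\label{exponents}
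The module $\cO^m/I^N\cO^m$ is the direct sum of its submodules of fixed exponent. If $N$ is large enough for a given $w$, then reduction modulo $I^N$ is a bijection between the elements of exponent $w$ in $\cO^m$ and those in this quotient.
\end{lemma}
{\it Proof.} The quotient is a free $\Lambda$-module of finite rank. By the implicit function theorem, the characteristic polynomial of $\cT$ on it splits over $\Lambda$ into coprime factors, according to the real parts of its roots at $\lambda=0$. This gives the direct sum.

Let $P$ be as in the definition of exponent $w$. The equation $P(\cT)f=g$ is a first-order system for $(f,\cT f,\cT^2f,\dots)$. By Lemma \ref{invert}, $P(\cT)$ is bijective on $I^N\cO^m$ for large $N$, and the bound on $N$ depends on $w$ but not on $P$. This gives injectivity. If $P(\cT)f_0\in I^N\cO^m$, we can correct $f_0$ by an element of $I^N\cO^m$ so that it is annihilated by $P(\cT)$. This gives surjectivity. $\blacksquare$

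\section{Appendix B: Stable manifolds depending on parameters}

The following is the classical Lyapunov--Perron construction, with the estimate needed in Section \ref{secmain}. We use the terminology and the norm introduced there.

\begin{lemma}\label{stable}
Let $m\ge1$ and $\zeta=(\zeta_1,\zeta')$. Consider the system
\[
\dot\zeta_1=m\zeta_1+G_1(\zeta,\lambda),\qquad\dot\zeta'=-\zeta'+G'(\zeta,\lambda)
\]
on $|\zeta|\le9/10$, where $G=(G_1,G')$ is negligible. For small $\rho$ there is a negligible function $\varphi(\sigma,\lambda)$, $|\sigma|<1/2$, such that the forward trajectory of the point $(\varphi(\sigma,\lambda),\sigma)$ stays in $|\zeta|\le3/4$.
\end{lemma}
{\it Proof.} Consider the integral equations
\[
\zeta_1(s)=-\int_s^\infty e^{m(s-t)}G_1(\zeta(t),\lambda)\,\dd t,\qquad
\zeta'(s)=e^{-s}\sigma+\int_0^se^{t-s}G'(\zeta(t),\lambda)\,\dd t .
\]
Both integral operators have norm at most $1$ on bounded continuous functions on $[0,\infty)$. For small $\rho$ the $C^1$-norm of $G$ is small. The right-hand sides then define a contraction on the continuous curves with $\sup|\zeta|\le3/4$. Its fixed point is a trajectory, and it depends smoothly on $(\sigma,\lambda)$ by the implicit function theorem.

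Differentiate the equations repeatedly in $(\sigma,\lambda)$. The highest derivative of $\zeta-(0,e^{-s}\sigma)$ always satisfies a linear equation with the same contracting operator. Every term on its right-hand side contains a derivative of $G$ as a factor. By induction all these derivatives are $O(\rho^N)$ for every $N$, uniformly in $s$. Put $\varphi=\zeta_1(0)$. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{arn} V. I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, 2nd ed., Springer, 1988.
\bibitem{artin} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968), 277--291.
\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{bkm} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Nijenhuis geometry, Adv. Math. 394 (2022), 108001; arXiv:1903.04603.
\bibitem{blm} H. Bursztyn, H. Lima, E. Meinrenken, Splitting theorems for Poisson and related structures, J. Reine Angew. Math. 754 (2019), 281--312.
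\bibitem{conn} J. F. Conn, Normal forms for smooth Poisson structures, Ann. of Math. 121 (1985), 565--593.
\bibitem{dz} J.-P. Dufour, N. T. Zung, \emph{Poisson structures and their normal forms}, Birkh\"auser, 2005.
\bibitem{gg} M. Golubitsky, V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.
\bibitem{hs} G. Hochschild, J.-P. Serre, Cohomology of Lie algebras, Ann. of Math. 57 (1953), 591--603.
\bibitem{k1} A. Yu. Konyaev, Nijenhuis geometry II: Left-symmetric algebras and linearization problem for Nijenhuis operators, Differential Geom. Appl. 74 (2021), 101706; arXiv:1903.06411.
\bibitem{k2} A. Yu. Konyaev, On the linearization of certain singularities of Nijenhuis operators, Russ. J. Math. Phys. 31 (2024), no. 1; arXiv:2509.10155.
\bibitem{km} Y. Kosmann-Schwarzbach, F. Magri, Poisson--Nijenhuis structures, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 35--81.
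\bibitem{kost} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{ms} M. Manenti, S. Scapucci, On real-analytic non-degeneracy of left-symmetric algebras in dimension 3, arXiv:2611.16954.
\bibitem{nir} L. Nirenberg, On a question of Hans Lewy, Russian Math. Surveys 29 (1974), no. 2, 251--262.
\bibitem{rich} R. W. Richardson, A rigidity theorem for subalgebras of Lie and associative algebras, Illinois J. Math. 11 (1967), 92--110.
\bibitem{ster} S. Sternberg, Local contractions and a theorem of Poincar\'e, Amer. J. Math. 79 (1957), 809--824.
\bibitem{vin} E. B. Vinberg, The theory of convex homogeneous cones, Trans. Moscow Math. Soc. 12 (1963), 340--403.
\bibitem{wein} A. Weinstein, The local structure of Poisson manifolds, J. Differential Geom. 18 (1983), 523--557.
\bibitem{wint} A. Winterhalder, Linear Nijenhuis-tensors and the construction of integrable systems, preprint, 1997.
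\end{thebibliography}

\end{document}
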